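\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}

\def\G{{\cal G}}
\def\A{{\cal A}}
\def\K{{\cal K}}
\def\R{{\cal R}}
\def\B{{\cal B}}
\def\cK{{\check{\cal K}}}
\def\cZ{{\cal Z}}
\def\ad{{\mathrm{ad}\,}}
\def\bZ{{\mathbb Z}}
\def\bC{{\mathbb C}}

\begin{document}

\begin{center}
{\large\bf A short proof of the dynamical Yang-Baxter equation \\
for the $r$-matrices of graded self-dual Lie algebras}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er and Pusztai associated a dynamical $r$-matrix $R$ with every
graded self-dual Lie algebra that obeys a certain spectral condition.
Their theorem is proved here by elementary calculus.
The vectors $RX-\frac12X$ and $RX+\frac12X$ are joined by a path that
solves a linear differential equation, and the classical dynamical
Yang-Baxter equation follows by differentiating the invariant
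$3$-form along three such paths.
No cases are distinguished, and the equation for the canonical
(Alekseev-Meinrenken) $r$-matrix, which the original proof quotes, is
obtained together with the rest.
Combined with the residue theorem, the same argument applies to the
elliptic $r$-matrices attached to finite order automorphisms.
\end{abstract}

\section{Introduction}

The classical dynamical Yang-Baxter equation (CDYBE) \cite{Feld,EV} has a
distinguished family of solutions built from the hyperbolic cotangent.
The main theorem of Feh\'er and Pusztai \cite{FP} extends this family to
graded Lie algebras that may have infinite dimension.
Our purpose is to give a short, self-contained proof of that theorem.
We begin with the formulas involved.

A complex Lie algebra $\A$ is {\em self-dual} if it carries a
nondegenerate, symmetric, invariant bilinear form $\langle\ ,\ \rangle$.
Let $\K\subset\A$ be a finite-dimensional subalgebra on which the form is
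nondegenerate, and write $X=X_\K+X_{\K^\perp}$ for $X\in\A$. Put
\begin{equation}
F(z):=\frac12\coth\frac z2,\qquad f(z):=F(z)-\frac1z .
\label{fF}
\end{equation}
The $r$-matrices in question have the form
\begin{equation}
R(\kappa)X:=f(\ad\kappa)X_\K+F(\ad\kappa)X_{\K^\perp},
\label{R}
\end{equation}
where $\kappa$ varies in an open set $\cK\subset\K$ on which the right
hand side makes sense.
Denote by $\nabla_T$ the derivative with respect to $\kappa$ in the
direction $T\in\K$, and by $K_i$, $K^i$ dual bases of $\K$.
The (modified) CDYBE is the requirement that, for all $X,Y\in\A$,
\begin{equation}
\begin{split}
&[RX,RY]-R\bigl([X,RY]+[RX,Y]\bigr)
+\sum_iK^i\langle X,(\nabla_{K_i}R)Y\rangle\\
&\qquad+(\nabla_{Y_\K}R)X-(\nabla_{X_\K}R)Y=-\frac14[X,Y].
\end{split}
\label{CDYBE}
\end{equation}
One also asks that $R$ be antisymmetric and $\K$-equivariant:
\begin{gather}
\langle RX,Y\rangle+\langle X,RY\rangle=0\qquad\forall X,Y\in\A,
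\label{anti}\\
(\nabla_{[T,\kappa]}R)(\kappa)=[\ad T,R(\kappa)]\qquad\forall T\in\K.
\label{equi}
\end{gather}

The basic example is the canonical $r$-matrix, for which $\K=\A$.
It was found for simple or compact Lie algebras in \cite{EV,AM,BFP}, and
several proofs of (\ref{CDYBE}) are known for an arbitrary
finite-dimensional self-dual $\A$.
Etingof and Schiffmann \cite{ES} reduce it, by a universality argument, to
known solutions for reductive Lie algebras.
Pusztai and Feh\'er \cite{PF} expand all terms along the Jordan
decomposition of $\ad\kappa$ and arrive at an addition formula for $f$;
for the use of functional equations see also \cite{Pet}.
Alekseev and Meinrenken \cite{AM2} deduce it from a factorization of
exponentials in Clifford algebras, and in \cite{ABM} it comes out of the
Dirac geometry of the exponential map.
Finite-dimensional pairs with $\K\neq\A$ are treated by Dirac reduction in
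\cite{Dub,FGP} and by the Clifford method in \cite{AM2}.
In the graded setting of \cite{FP}, equation (\ref{CDYBE}) is split into
four cases according to the degrees of $X$ and $Y$.
Three of them are settled by separate calculations, while the fourth is the
CDYBE for the canonical $r$-matrix, which is quoted.

The proof in section 2 uses none of these results.
We join $RX-\frac12X$ to $RX+\frac12X$ by a path that solves
$\dot u=[\kappa,u]+X_\K$ and whose mean value is orthogonal to $\K$.
The fundamental theorem of calculus for two such paths expresses
$\nabla R$ as an integral, and for three paths it gives the CDYBE.
In section 3 the same steps prove the CDYBE for the elliptic
$r$-matrices of \cite{FP}.

The ingredients have precedents.
The $\K$-component of our path is given by the generating function of the
Bernoulli polynomials. Up to normalization and orientation it occurs in the
propagator of the one-dimensional Chern-Simons theory of Alekseev and
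Mn\"ev \cite[section 2.3]{AMn}, where it is characterized by the same kind
of differential equation and mean value condition.
That paper, which also derives a Clifford algebra valued master equation
with a cubic boundary term, is the closest earlier work known to us.
The link between (\ref{R}) and fields on an interval is familiar from the
chiral WZNW model \cite{BFP,Dub}, and our formula for $\nabla R$ is
obtained by the standard method for the first variation of a boundary
value problem.
The treatment of spectral-parameter-dependent $r$-matrices as kernels on a
Riemann surface, used in section 3, is also well known; see
\cite{Feld2}.
What we have not found in the literature is the direct derivation of
(\ref{CDYBE}) from the paths.

\section{The CDYBE on graded, self-dual Lie algebras}

If $A$ is an operator on a finite-dimensional complex vector space and $H$
is holomorphic near its spectrum, then $H(A)$ is defined by
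\begin{equation}
H(A):=\frac1{2\pi i}\oint H(z)(z-A)^{-1}dz,
\label{calc}
\end{equation}
with a contour surrounding the spectrum. The map $H\mapsto H(A)$ is a unital
algebra homomorphism that sends $z$ to $A$ \cite[chapter VII]{DS}.
It is visible from (\ref{calc}) that $H(A)$ is holomorphic in $A$, that
$H(gAg^{-1})=gH(A)g^{-1}$, and that one may differentiate or integrate
with respect to parameters in $H$.

Let $\A$ be a self-dual Lie algebra graded by an abelian group $\cZ$, with
\begin{equation}
\begin{gathered}
\A=\bigoplus_{n\in\cZ}\A_n,\qquad \dim\A_n<\infty,\qquad
[\A_m,\A_n]\subset\A_{m+n},\\
\A_m\perp\A_n\quad\hbox{if}\quad m+n\neq0 .
\end{gathered}
\label{grad}
\end{equation}
Take $\K:=\A_0$, so that $\K^\perp=\oplus_{n\neq0}\A_n$.
For $\kappa\in\K$ let $\sigma^n_\kappa$ be the spectrum of $\ad\kappa$ on
$\A_n$, and put $\bZ^*:=\bZ\setminus\{0\}$.
Applied on each $\A_n$ separately, (\ref{calc}) gives a meaning to
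(\ref{R}) whenever
\begin{equation}
\sigma^0_\kappa\cap2\pi i\bZ^*=\emptyset
\qquad\hbox{and}\qquad
\sigma^n_\kappa\cap2\pi i\bZ=\emptyset\quad\forall n\neq0 .
\label{spec}
\end{equation}
The following is theorem 1 of \cite{FP}.

\bigskip\noindent
{\bf Theorem 1.}
{\em Let $\A$ be a complex self-dual Lie algebra graded as in
(\ref{grad}), and let $\cK$ be a nonempty open subset of $\K=\A_0$ on which
(\ref{spec}) holds.
Then the map $R:\cK\to\mathrm{End}(\A)$ given by (\ref{R}) is
antisymmetric (\ref{anti}) and $\K$-equivariant (\ref{equi}), and it solves
the CDYBE (\ref{CDYBE}).}

\bigskip\noindent
{\bf Proof.}
For $0\le t\le1$ put
\begin{equation}
F_t(z):=\frac{e^{tz}}{e^z-1},\qquad f_t(z):=F_t(z)-\frac1z .
\label{ft}
\end{equation}
The poles of $F_t$ lie in $2\pi i\bZ$ and those of $f_t$ in $2\pi i\bZ^*$.
Plainly
\[
F_0=F-\tfrac12,\quad F_1=F+\tfrac12,\quad
\partial_tF_t=zF_t,\quad \partial_tf_t=zf_t+1,\quad
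\int_0^1f_t\,dt=0 .
\]
With $X\in\A$ we associate the path
$u_X(t):=f_t(\ad\kappa)X_\K+F_t(\ad\kappa)X_{\K^\perp}$.
It stays in a fixed finite sum of the $\A_n$, and it is analytic in
$(t,\kappa)$. The preceding identities say that
\begin{equation}
\begin{gathered}
u_X(0)=RX-\tfrac12X,\qquad u_X(1)=RX+\tfrac12X,\\
\dot u_X=[\kappa,u_X]+X_\K,\qquad \int_0^1u_X\,dt\in\K^\perp .
\end{gathered}
\label{path}
\end{equation}
The scalar product and the alternating form
$\phi(X,Y,Z):=\langle[X,Y],Z\rangle$ are invariant under $\ad\kappa$.
Hence the terms $[\kappa,\,\cdot\,]$ cancel whenever we differentiate these
forms along our paths. We do this three times.

First,
\begin{equation}
\frac d{dt}\langle u_X,u_Y\rangle
=\langle X_\K,u_Y\rangle+\langle u_X,Y_\K\rangle .
\label{d1}
\end{equation}
By (\ref{path}), the integral over $[0,1]$ of the left hand side is
$\langle RX,Y\rangle+\langle X,RY\rangle$, and that of the right hand side
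is zero. This proves (\ref{anti}).

Second, let $T\in\K$ and $v:=\nabla_Tu_Y$. Applying $\nabla_T$ to
(\ref{path}) gives
\[
v(0)=v(1)=(\nabla_TR)Y,\qquad \dot v=[\kappa,v]+[T,u_Y],\qquad
\int_0^1v\,dt\in\K^\perp .
\]
Therefore
\begin{equation}
\frac d{dt}\langle v,u_Z\rangle=\phi(T,u_Y,u_Z)+\langle v,Z_\K\rangle .
\label{d2}
\end{equation}
The last term integrates to zero and $u_Z(1)-u_Z(0)=Z$, so
\begin{equation}
\langle(\nabla_TR)Y,Z\rangle=\int_0^1\phi(T,u_Y,u_Z)\,dt .
\label{var}
\end{equation}

Third,
\begin{equation}
\frac d{dt}\phi(u_X,u_Y,u_Z)
=\phi(X_\K,u_Y,u_Z)+\phi(Y_\K,u_Z,u_X)+\phi(Z_\K,u_X,u_Y).
\label{d3}
\end{equation}
We integrate, using the endpoints in (\ref{path}) on the left and
(\ref{var}) on the right:
\begin{equation}
\begin{split}
&\phi(RX,RY,Z)+\phi(X,RY,RZ)+\phi(RX,Y,RZ)+\tfrac14\phi(X,Y,Z)\\
&\qquad=\langle(\nabla_{X_\K}R)Y,Z\rangle+\langle(\nabla_{Y_\K}R)Z,X\rangle
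+\langle(\nabla_{Z_\K}R)X,Y\rangle .
\end{split}
\label{cyc}
\end{equation}
Since $R$ and its derivatives are antisymmetric and
$\sum_i\langle K^i,Z\rangle K_i=Z_\K$, this is the scalar product of
(\ref{CDYBE}) with $Z$. As $Z$ is arbitrary, (\ref{CDYBE}) follows.

Finally, for $T\in\K$ the automorphism $g=e^{s\,\ad T}$ preserves each
$\A_n$ and satisfies $\ad(g\kappa)=g(\ad\kappa)g^{-1}$.
Thus $R(g\kappa)=gR(\kappa)g^{-1}$ for small $s$, and the derivative at
$s=0$ is (\ref{equi}).
{\em Q.E.D.}

\bigskip

The gradation was needed only to keep the paths in finite-dimensional
spaces. The proof therefore applies word for word to any
finite-dimensional self-dual pair $\K\subset\A$ for which (\ref{R}) is
defined.
As an illustration, take $\K=\A$ and $\kappa=0$. Then $R=0$ and
$u_X(t)=(t-\frac12)X$, formula (\ref{var}) reflects
$f'(0)=\int_0^1(t-\frac12)^2dt=\frac1{12}$, and (\ref{cyc}) reduces to
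$\frac14=3\cdot\frac1{12}$.

\section{Application to the elliptic $r$-matrices}

In \cite{FP} theorem 1 is applied to affine Lie algebras, and elliptic
$r$-matrices are then obtained through evaluation homomorphisms and the
summation of a Fourier series.
Here we show that the identities (\ref{d1}), (\ref{d2}) and (\ref{d3}) give
the CDYBE for these $r$-matrices directly.
This section plays no part in the proof of theorem 1.

\subsection{Definition of the $r$-matrices}

Let $\G$ be a finite-dimensional self-dual Lie algebra, and let $\mu$ be an
automorphism of order $N$ that preserves the scalar product.
For $0\le a<N$ let $\G_a$ be the kernel of $\mu-e^{2\pi ia/N}$, and let
$X_a$ be the $\G_a$-component of $X\in\G$. Then
$\G_0^\perp=\oplus_{a\neq0}\G_a$.

Fix $\tau$ with $\Im(\tau)>0$ and put $\Omega:=\bZ+\tau\bZ$.
Jacobi's function $\theta(z)=\theta_1(z\vert\tau)$ is entire, its zeros are
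simple and form the lattice $\Omega$, and it obeys
$\theta(z+1)=-\theta(z)$ and
$\theta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta(z)$. Define
\begin{equation}
\begin{gathered}
\chi(w,z):=\frac1{2\pi i}\,
\frac{\theta(\frac w{2\pi i}+z)\,\theta'(0)}{\theta(z)\,\theta(\frac w{2\pi i})},\\
\chi_a(w,z):=e^{2\pi iaz/N}\chi\Bigl(w+\frac{2\pi ia\tau}N,z\Bigr)
-\frac{\delta_{a,0}}w .
\end{gathered}
\label{chi}
\end{equation}
Then
\begin{equation}
\chi(w,z+1)=\chi(w,z),\qquad \chi(w,z+\tau)=e^{-w}\chi(w,z).
\label{per}
\end{equation}
With $\Omega_a:=(\Omega-\frac aN\tau)\setminus\{0\}$, the function $\chi_a$
is holomorphic for $w\notin2\pi i\Omega_a$ and $z\notin\Omega$, and
$\chi_a(w,z)-\frac1{2\pi iz}$ extends holomorphically across $z=0$.
Let $\B^\tau$ be the open set of those $\omega\in\G_0$ for which the
spectrum of $\ad\omega$ on $\G_a$ avoids $2\pi i\Omega_a$ for every $a$.
For $\omega\in\B^\tau$ and $z\notin\Omega$ put
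\begin{equation}
\R(\omega,z)X:=\sum_a\chi_a(\ad\omega,z)X_a,\qquad
r(\omega,z):=\sum_k\R(\omega,z)E_k\otimes E^k,
\label{ell}
\end{equation}
where $E_k$, $E^k$ are dual bases of $\G$.
From now on $\nabla$ refers to $\omega$, and $T_j$, $T^j$ are dual bases of
$\G_0$. The next statement is proposition 2 of \cite{FP}.

\bigskip\noindent
{\bf Proposition 2.}
{\em Let $z_1,z_2,z_3$ be distinct modulo $\Omega$, and let
$r_{\alpha\beta}$ stand for $r(\omega,z_\alpha-z_\beta)$ placed in the
tensor factors $\alpha$ and $\beta$. Then
\begin{equation}
\begin{split}
&[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]\\
&\qquad+\sum_j\bigl(T_j^{(1)}\nabla_{T^j}r_{23}-T_j^{(2)}\nabla_{T^j}r_{13}
+T_j^{(3)}\nabla_{T^j}r_{12}\bigr)=0,
\end{split}
\label{sCDYBE}
\end{equation}
where $T_j^{(\alpha)}$ is $T_j$ placed in the factor $\alpha$. Moreover,
$r_{12}+r_{21}=0$, the residue of $r$ at $z=0$ is
$\frac1{2\pi i}\sum_kE_k\otimes E^k$, and
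$\nabla_{[T,\omega]}r=[T\otimes1+1\otimes T,r]$ for all $T\in\G_0$.}

\subsection{Proof by residues}

The residue is read off from (\ref{chi}), and the equivariance follows by
conjugation as in theorem 1.
For the other two claims we may assume, by analytic continuation, that the
$z_\alpha$ are interior points of the parallelogram $\Pi$ with vertices
$0,1,1+\tau,\tau$.
If $h$ is meromorphic, has period $1$ and has no pole on $\partial\Pi$, then
\begin{equation}
2\pi i\sum_{z\in\Pi}\mathrm{Res}_z\,h
=\int_0^1\bigl(h(x)-h(x+\tau)\bigr)dx .
\label{res}
\end{equation}

Attach vectors $X,Y,Z\in\G$ to the points $z_1,z_2,z_3$, respectively.
For $0\le t,x\le1$ set
\begin{gather*}
s_1(z):=\R(\omega,z-z_1)X,\qquad
u_1(t,x):=\sum_a\chi_{a,t}(\ad\omega,x-z_1)X_a,\\
\chi_{a,t}(w,z):=e^{(t-1)w}\Bigl(\chi_a(w,z)+\frac{\delta_{a,0}}w\Bigr)
-\frac{\delta_{a,0}}w ,
\end{gather*}
where $\chi_{0,t}$ is regular at $w=0$. Define $s_2,u_2$ from $(Y,z_2)$ and
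$s_3,u_3$ from $(Z,z_3)$ in the same way. In place of (\ref{path}) we have
\begin{equation}
\begin{gathered}
u_1(0,x)=s_1(x+\tau),\qquad u_1(1,x)=s_1(x),\\
\partial_tu_1=[\omega,u_1]+X_0,\qquad
\int_0^1\!\!\int_0^1u_1\,dx\,dt\in\G_0^\perp ,
\end{gathered}
\label{path2}
\end{equation}
and likewise for $u_2$, $u_3$.
The first three relations follow from the definitions and (\ref{per}).
For the last one, (\ref{res}) gives
$(1-e^{-w})\int_0^1\chi(w,x-z_1)dx=1$.
Hence $\int_0^1\chi_{0,t}(w,x-z_1)dx=f_t(w)$, whose integral over $t$
vanishes.

The only pole of $s_1$ in $\Pi$ is a simple pole at $z_1$ with residue
$X/2\pi i$, and similarly for $s_2$, $s_3$.
The residues do not depend on $\omega$, so $\nabla_Ts_\alpha$ has no pole in
$\Pi$ for $T\in\G_0$.
Since $s_\alpha(z+1)=\mu s_\alpha(z)$, we may apply (\ref{res}) to
\[
h=\langle s_1,s_2\rangle,\qquad h=\langle\nabla_Ts_2,s_3\rangle,\qquad
h=\phi(s_1,s_2,s_3).
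\]
By (\ref{path2}), the identities (\ref{d1}), (\ref{d2}), (\ref{d3}) hold
at each fixed $x$ with $u_1,u_2,u_3$ and $\G_0$ in place of $u_X,u_Y,u_Z$
and $\K$. Their integrals over $t$ are the three differences
$h(x)-h(x+\tau)$. We integrate over $x$ as well, use the mean value condition
in (\ref{path2}) and its $\nabla_T$-derivative, and write
$\R_{\alpha\beta}:=\R(\omega,z_\alpha-z_\beta)$.
The first two choices of $h$ give
\begin{gather}
\langle X,\R_{12}Y\rangle+\langle\R_{21}X,Y\rangle=0,
\label{unit}\\
\langle(\nabla_T\R_{32})Y,Z\rangle
=\int_0^1\!\!\int_0^1\phi(T,u_2,u_3)\,dx\,dt .
\label{var2}
\end{gather}
With (\ref{var2}) and its cyclic permutations, the third choice gives
\begin{equation}
\begin{split}
&\phi(X,\R_{12}Y,\R_{13}Z)+\phi(\R_{21}X,Y,\R_{23}Z)
+\phi(\R_{31}X,\R_{32}Y,Z)\\
&\quad-\langle(\nabla_{X_0}\R_{32})Y,Z\rangle
-\langle(\nabla_{Y_0}\R_{13})Z,X\rangle
-\langle(\nabla_{Z_0}\R_{21})X,Y\rangle=0 .
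\end{split}
\label{cyc2}
\end{equation}
Equation (\ref{unit}) means that $r_{12}+r_{21}=0$.
It also shows that the six terms of (\ref{cyc2}) are, in the order written,
the scalar products of the six terms of (\ref{sCDYBE}) with
$X\otimes Y\otimes Z$.
{\em Q.E.D.}

\section{Conclusion}

We have proved theorem 1 of \cite{FP} under its original hypotheses and on
the whole domain allowed by (\ref{spec}).
The CDYBE was derived from the four properties of the paths listed in
(\ref{path}) and the invariance of the scalar product.
These properties take the same form for every $X\in\A$, which is why the
degrees never had to be inspected and the canonical $r$-matrix required no
separate treatment.
Neither an addition formula for $\coth$ nor the derivative of the
exponential map was used.
For the elliptic $r$-matrices the paths connect two opposite edges of a
period parallelogram, and the boundary terms are evaluated by residues.

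\begin{thebibliography}{99}

\bibitem{Feld}
G. Felder, pp.~1247-1255 in: Proc. Int. Congr. Math. Z\"urich, 1994,
hep-th/9407154.

\bibitem{EV}
P. Etingof and A. Varchenko,
Commun. Math. Phys. 192 (1998) 77, q-alg/9703040.

\bibitem{FP}
L. Feh\'er and B.G. Pusztai,
Generalizations of Felder's elliptic dynamical $r$-matrices associated with
twisted loop algebras of self-dual Lie algebras,
Nucl. Phys. B 621 (2002) 622.

\bibitem{AM}
A. Alekseev and E. Meinrenken,
Invent. Math. 139 (2000) 135, math.DG/9903052.

\bibitem{BFP}
J. Balog, L. Feh\'er and L. Palla,
Nucl. Phys. B 568 (2000) 503, hep-th/9910046.

\bibitem{ES}
P. Etingof and O. Schiffmann,
Math. Res. Lett. 8 (2001) 157, math.QA/0005282.

\bibitem{PF}
B.G. Pusztai and L. Feh\'er,
J. Phys. A 34 (2001) 10949, math.QA/0109082.

\bibitem{Pet}
E. Petracci, Functional equations and Lie algebras, PhD thesis, 2001/2002.

\bibitem{AM2}
A. Alekseev and E. Meinrenken,
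Math. Res. Lett. 10 (2003) 253, math.RT/0209347.

\bibitem{ABM}
A. Alekseev, H. Bursztyn and E. Meinrenken,
Pure spinors on Lie groups, arXiv:0709.1452.

\bibitem{Dub}
L. Feh\'er,
Dynamical $r$-matrices and the chiral WZNW phase space, math-ph/0104027.

\bibitem{FGP}
L. Feh\'er, A. G\'abor and B.G. Pusztai,
J. Phys. A 34 (2001) 7235, math-ph/0105047.

\bibitem{AMn}
A. Alekseev and P. Mn\"ev,
One-dimensional Chern-Simons theory, arXiv:1005.2111.

\bibitem{Feld2}
G. Felder, The KZB equations on Riemann surfaces, hep-th/9609153.

\bibitem{DS}
N. Dunford and J.T. Schwartz, Linear operators, Part I: General theory,
Interscience, New York, 1958.

\end{thebibliography}
\end{document}
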